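\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\dif}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\RHOM}{\mathbf{R}\mathrm{HOM}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\DPic}{\mathrm{DPic}}
\newcommand{\Sh}{\mathrm{Sh}}

\title{The symmetries of the categorified Burau representation\\ at prime roots of unity}
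\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Qi and Sussan constructed a braid group action on the derived category of the $p$-DG zig-zag algebra $A_n^!$, for two special differentials. We extend the action to every differential in their family and, for odd $p$ and all $n$, compute the whole derived Picard group. Braids and shifts form a normal subgroup. The quotient comes from automorphisms, except when $n>2$ and $n\equiv2\pmod p$, where it is the free product $\Z/2*\Z/p$.
\end{abstract}

\section{Introduction}
Khovanov's hopfological algebra \cite{Kh,Q1} categorifies the specialization of $q$ to a prime root of unity by means of $p$-differentials. In this setting Qi and Sussan \cite{QS} categorified the Burau representation. They considered differentials $\dif_\lambda$, $\lambda\in\F_p$, on the Koszul dual $A_n^!$ of the Khovanov--Seidel algebra \cite{KS}. Their main theorem \cite[Theorem 5.14]{QS} says that, for $\lambda=0,1$, certain $p$-DG bimodules $\mf T_1,\dots,\mf T_{n-1}$ are invertible and satisfy the braid relations. This gives a homomorphism from the braid group $B_n$ to the derived Picard group $\DPic(A_n^!,\dif_\lambda)$. The other values of $\lambda$ were left open.

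Here we remove the restriction on $\lambda$ and determine the target of this homomorphism. Over any field $\kk$ of odd characteristic $p$, for all $n\ge2$ and $\lambda\in\F_p$, we prove that there is an exact sequence
\begin{equation}\label{eq-main}
1\longrightarrow B_n\times\Z\times\Z/2\longrightarrow\DPic(A_n^!,\dif_\lambda)\longrightarrow G\longrightarrow1,
\end{equation}
where $\Z\times\Z/2$ is the group of shifts and
\begin{equation}\label{eq-G}
G\cong\begin{cases}
\kk\rtimes\kk^\times& n=2,\\
(\kk,+)& 3\le n\le p,\\
\Z/p& n>p,\ n\not\equiv2\pmod p,\\
\Z/2*\Z/p& n>p,\ n\equiv2\pmod p.
\end{cases}
\end{equation}
In the first three cases every symmetry is a braid, up to a shift and an explicit automorphism. In the last case the projective-injective module becomes spherical, which produces new symmetries. For $p=2$ the restriction on $\lambda$ is vacuous and the answer is different (Remark \ref{rmk-two}); we do not compute it.

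The action of \cite{QS} has been carried over to deformed Webster algebras \cite{QSY} and to an $A_\infty$ setting \cite{CQS}. As far as we know, the full group of symmetries has been determined only in the absence of a differential. That case is due to Sauter \cite{Sa}, following Geuenich \cite{Ge}, and is closely related to work of Ishii--Uehara \cite{IU} and Mizuno \cite{Mi}. At a root of unity one has $[2]\cong\{-2p\}$, so objects no longer have cohomology modules on which to argue by induction. Our main tool is a lifting result (Proposition \ref{prop-lift}) which restores the cohomological grading on the objects that matter.

\paragraph{Outline.} Section \ref{sec-gen} collects general facts. Section \ref{sec-zig} shows that the derived category is independent of $\lambda$ and describes its Serre functor. In Section \ref{sec-lift} we lift objects to generic $q$ and straighten them by braids, which settles the range $n\le p$. Section \ref{sec-pic} treats $n>p$ and ends with the main result, Theorem \ref{thm-main}.

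\section{Generalities on $p$-DG algebras}\label{sec-gen}
Throughout, $\kk$ has odd characteristic $p$, and $H=\kk[\dif]/(\dif^p)$ with $\deg\dif=2$. We follow the conventions of \cite[Section 3]{QS}; in particular $\{k\}$ raises degrees by $k$. Modules over finite-dimensional algebras are finite-dimensional unless we say otherwise.

\paragraph{Blocks.} Let $\mc V$ be the stable category of graded $H$-modules. Its indecomposable objects are the Jordan blocks $\widetilde V_i\{k\}$, $0\le i\le p-2$, lying in degrees $k-i,k-i+2,\dots,k+i$. We call $k$ the \emph{center} of the block. Let $m(U)$ be the least center of a block of $U\in\mc V$, with $m(0)=\infty$. The following facts are elementary.
\begin{enumerate}
\item[(V1)] The shift $[1]$ lowers centers by $p$, and $[2]\cong\{-2p\}$. Centers add under tensor product, by the Clebsch--Gordan rule. If $U\neq0$, then $\kk$ is a summand of $U^*\ot U$.
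\item[(V2)] If $V$ is a block of center less than $m(U)$, then $\Hom(V,U)=0$. Hence the condition $m\ge k$ is closed under extensions.
\item[(V3)] The invertible objects are the $\kk[j]\{k\}$. They form a group $\Sh\cong\Z\times\Z/2$. The only ones with a nonzero map to $\kk$ are $\kk$ and $\kk[-1]\{-2\}$.
\end{enumerate}

\paragraph{Singularity categories.} Let $R$ be a finite-dimensional positive $p$-DG algebra of finite global dimension, with $R^0$ a product of copies of $\kk$. Let $R_\dif=R\#H$, and let $\mc S(R)$ be the quotient of the bounded derived category $D^b(R_\dif)$ of graded modules by the perfect complexes. The algebra $R_\dif$ is Gorenstein, and its maximal Cohen--Macaulay modules are the $R$-projective ones. By Buchweitz's theorem \cite{Bu} (compare \cite{Q2}), $\mc S(R)$ is the homotopy category of $R$-projective $p$-DG modules. The compact derived category $\mc D^c(R)$ is therefore the thick subcategory of $\mc S(R)$ generated by the $R\{k\}$; see \cite[Section 7]{Q1}.

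We write $\RHOM(X,Y)\in\mc V$ for the image of the complex of $H$-modules $\RHom_R(X,Y)$. With $\nu=R^*\Lot_R-$, we have
\[
\Hom(X\ot V,Y)\cong\Hom_{\mc V}(V,\RHOM(X,Y)),\qquad \RHOM(X,Y)^*\cong\RHOM(Y,\nu X).
\]
The group $\DPic(R)$ consists of the isomorphism classes of invertible objects in the derived category of $p$-DG bimodules. Its elements commute with $-\ot V$. Hence they preserve $\RHOM$ and commute with $\nu$.

An object of $\mc S(R)$ has a \emph{minimal model} $M$, unique up to isomorphism, which is $R$-projective and has no projective $R_\dif$-summand. Then $R^0\ot_RM$ has no free $H$-summand. Indeed, let $L$ be simple with projective cover $P$ over $R$. Since $-\ot H$ is coinduction up to shift, a surjection $M\to L\ot H$ lifts to a map $M\to P\ot H$, which is onto and so splits. By minimal models and the Noether--Deuring theorem, isomorphism in $\mc S(R)$ can be tested after extending the field.

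\paragraph{A window.} The next lemma is an instance of Orlov's construction \cite{Or}. Let $\mc W(R)\subset D^b(R_\dif)$ consist of those $M$ for which the cohomology of $R^0\Lot_RM$ lies in $q$-degrees $0,\dots,2p-3$.

\begin{lemma}\label{lem-window}
The quotient functor $\mc W(R)\to\mc S(R)$ is an equivalence.
\end{lemma}
\begin{proof}
Put $Q_k=R_\dif\{k\}$. Then $\Hom^\bullet(Q_k,M)$ is the degree $k$ part of $H^\bullet(M)$, and $\Hom^\bullet(M,Q_k)$ is the degree zero part of $\Ext_R^\bullet(M,R\{k+2p-2\})$. A minimal resolution of $M$ over $R$ shows that $M\in\mc W(R)$ exactly when
\[
\Hom^\bullet(Q_k,M)=0\quad(k<0),\qquad\Hom^\bullet(M,Q_k)=0\quad(k\ge0).
\]
The indecomposable summands of the $Q_k$ form an exceptional sequence, with $\Hom(Q_k,Q_l)=0$ for $k<l$. Given any $M$, take cones of the evaluation maps from the summands of $Q_k$, $k<0$, in increasing order of $k$. Then take cocones of the coevaluation maps to the summands of $Q_k$, $k\ge0$, in decreasing order. Finitely many steps produce an object of $\mc W(R)$, so the functor is essentially surjective.

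Dividing by the $Q_k$ with $k<0$ does not change morphisms into $\mc W(R)$, or into the $Q_l$ with $l\ge0$. Dividing next by the latter does not change morphisms out of $\mc W(R)$. So the functor is fully faithful.
\end{proof}

\section{The zig-zag algebra and its differentials}\label{sec-zig}
\paragraph{The algebra.} Let $n\ge2$. The algebra $A=A_n^!$ has vertices $1,\dots,n$, with idempotents $e_i$, and arrows $(i|i\pm1)$ of degree one. The relations are $(1|2|1)=0$ and $(i|i-1|i)=(i|i+1|i)$ for $1<i<n$. The element $x=\sum_{i>1}(i|i-1|i)$ is central. For $\lambda\in\F_p$,
\[
\dif_\lambda(i|i+1)=\lambda x\,(i|i+1),\qquad\dif_\lambda(i+1|i)=(1-\lambda)x\,(i+1|i),\qquad\dif_\lambda x=x^2.
\]
Put $e=e_n$ and $C=eAe=\kk[x]/(x^n)$. As is well known, $A$ is the Auslander algebra of $C$: one has $eAe_i\cong\kk[x]/(x^i)$, and $A$ is the full algebra of $C$-linear endomorphisms of $eA$. With $P_i=Ae_i$ and $P_0=0$, the simple modules $L_i$ have projective resolutions
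\begin{equation}\label{eq-res}
P_i\{2\}\to(P_{i-1}\oplus P_{i+1})\{1\}\to P_i\quad(i<n),\qquad P_{n-1}\{1\}\to P_n\quad(i=n).
\end{equation}
The bimodule $\mf T_i$ of \cite{QS} is the cocone of the surjection $A\to L_i\ot{}_iL$. It is thus the ideal $I_i=A(1-e_i)A$, which is stable under every $\dif_\lambda$.

\paragraph{Independence of the parameter.} Jacobson's formula gives, for $a\in\kk$,
\begin{equation}\label{eq-jac}
(\dif+ax)^p=\dif^p+(a^p-a)x^p.
\end{equation}

\begin{prop}\label{prop-lambda}
For every $\lambda\in\F_p$ one has $\mc D^c(R)=\mc S(R)$, both for $R=(A,\dif_\lambda)$ and for $R=A\ot A^{op}$. These categories are independent of $\lambda$, through equivalences which respect tensor products, the simple modules and the $\mf T_i$.
\end{prop}
\begin{proof}
We use the cellular filtration, in the spirit of \cite{QS2}. The submodules $A(e_1+\dots+e_j)Ae_i$ of $P_i$ are $\dif_\lambda$-stable. The subquotients are $\Delta_j\{i-j\}$, $1\le j\le i$, where the standard module $\Delta_j$ has the composition factors $L_j,\dots,L_n$, once each. The differential on $\Delta_j$ is zero, since $\dim e_k\Delta_j\le1$. By induction on $j$, all $\Delta_j$ lie in $\mc D^c(A)$. By descending induction, so do all $L_j$. Hence $\mc D^c(A)=\mc S(A)$. The same holds for right modules. Tensoring over $\kk$ shows that the simple bimodules lie in $\mc D^c(A\ot A^{op})$.

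Given $\mu\in\F_p$, put $z=(\lambda-\mu)\sum_i i\,xe_i$. Then $\dif_\mu=\dif_\lambda+[z,-]$. By \eqref{eq-jac}, the assignment $(M,\dif)\mapsto(M,\dif+z)$ is an isomorphism from $p$-DG modules over $(A,\dif_\lambda)$ to those over $(A,\dif_\mu)$. For bimodules use $\dif+[z,-]$. These isomorphisms pass to $\mc S$ and have the stated properties.
\end{proof}

\begin{cor}\label{cor-lambda}
For every $\lambda\in\F_p$, the algebra $(A,\dif_\lambda)$ is hopfologically finite, and the Temperley--Lieb and braid relations of \cite[Theorems 5.10 and 5.14]{QS} hold. In particular there is a homomorphism $B_n\to\DPic(A,\dif_\lambda)$, $\beta\mapsto\mf T_\beta$, which categorifies the Burau representation.\hfill$\square$
\end{cor}

An invertible bimodule $M$, a priori of any dimension, is compact. Indeed, it is compact as a left module, and so also as a $p$-complex. As $A$ is a compact bimodule, $M\cong A\Lot_AM\Lot_AA$ lies in the thick subcategory generated by the shifts of $A\ot M\ot A$.

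From now on we take $\lambda=1/2$, and write $\mc D=\mc D^c(A)$ and $\DPic=\DPic(A)$.

\paragraph{Making the differential central.} We now have $\dif a=\frac12\deg(a)\,xa$. On the degree $k$ part of a $p$-DG module put $y=\dif-\frac k2x$. Then $y$ commutes with $A$, and
\[
\dif^p=\prod_{t\in\F_p}(y+tx)=y^p-x^{p-1}y=:f.
\]
So $p$-DG modules are the same as graded modules over $A[y]/(f)$. This is a twist in the sense of Zhang \cite{Zh}.

Let $\theta_a(M,\dif)=(M,\dif+ax)$. By \eqref{eq-jac} this defines an element of $\DPic$ for $a\in\F_p$, and for all $a\in\kk$ if $n\le p$. Put $\theta=\theta_1$. The grading shift of $A[y]/(f)$-modules is $\langle k\rangle=\theta_{k/2}\{k\}$.

Letting $y$ act by zero defines a functor $\pi$ from the bounded derived category of graded $A$-modules to $\mc D$. It satisfies $\mf T_i\pi\cong\pi T_i$, where $T_i=I_i\Lot_A-$. If $x$ annihilates $\Ext_A^\bullet(X,Y)$, then
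\begin{equation}\label{eq-hom}
\RHOM(\pi X,\pi Y)\cong\bigoplus_j\Ext_A^j(X,Y)[-j],
\end{equation}
with trivial $H$-action on the $\Ext$ groups. Indeed, $\dif$ acts on the degree $k$ part of $\RHom_A(X,Y)$ by $\frac k2x$, and a complex of graded $\kk[x]$-modules is quasi-isomorphic to its cohomology. In particular $\RHOM(L_i,L_j)$ is
\begin{equation}\label{eq-simples}
\kk\oplus\kk\{2p-2\}\ \ (i=j<n),\qquad\kk\ \ (i=j=n),\qquad\kk[-1]\{-1\}\ \ (|i-j|=1),
\end{equation}
and is zero otherwise.

\paragraph{The Serre functor.} For $a\in\F_p$ put $P^a=\theta_aP_n$, so that $\RHOM(P^a,Y)=e\theta_{-a}Y$. The $P^a$ are pairwise non-isomorphic minimal models. Let $\mc P\subset\mc D$ consist of the $Z$ with $\RHOM(Z,L_i)=0$ for all $i<n$. The minimal model of such a $Z$ is, as an $A$-module, a sum of shifts of $P_n$. Clearly $\mf T_iZ\cong Z$. Put $J=(eA)^*=A^*e$.

\begin{lemma}\label{lem-serre}
\begin{enumerate}
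\item[(i)] One has $J\cong P^{2-n}\{2-2n\}$, and $\nu Z\cong\theta_{2-n}Z\{2-2n\}$ for $Z\in\mc P$. For any $Y\in\mc D$ one has $e\theta_a\nu Y\cong e\theta_{a+2-n}Y\{2-2n\}$.
\item[(ii)] For $Y\in\mc D$ there is a distinguished triangle
\[
Y\longrightarrow\mf RY\longrightarrow\theta_{-2}\nu Y[-1]\{-2\}\longrightarrow Y[1],
\]
where $\mf RY$ is the cocone of $x\ot1-1\ot x\colon J\ot eY\to\theta_{-1}J\ot e\theta_{-1}Y\{-2\}$. With the twists and grading shifts omitted, the same holds in $D^b(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\mathrm{tr}\colon C\to\kk$ be the coefficient of $x^{n-1}$. The pairing $\mathrm{tr}(ba)$ between $eA$ and $Ae$ is perfect. The functional $\mathrm{tr}$ has degree $2-2n$, and $\dif\,\mathrm{tr}=(2-n)x\,\mathrm{tr}$. This identifies the $p$-DG bimodules $A^*e$ and $eA^*$ with $\theta_{2-n}Ae\{2-2n\}$ and $\theta_{2-n}eA\{2-2n\}$. The claims follow.

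(ii) Since $J\ot eA=\END_\kk(eA)$, there is a sequence of bimodules
\[
0\to A\to J\ot eA\xrightarrow{x\ot1-1\ot x}\theta_{-1}J\ot\theta_{-1}eA\{-2\}\to\theta_{-2}A^*\{-2\}\to0.
\]
Its left half is exact because $A$ is the commutant of $x$. Its right half is dual to the left half under the trace form. The twists make all maps commute with $\dif$, because $\dif(x_1-x_2)=(x_1+x_2)(x_1-x_2)$ for $x_1=x\ot1$ and $x_2=1\ot x$. Now tensor with $Y$.
\end{proof}

In particular $\nu L_i\cong L_i[2]\{2\}$ for $i<n$.

\section{Lifting to generic $q$}\label{sec-lift}
\paragraph{Matrix factorizations.} In this paragraph $\kk$ is algebraically closed. Let $\widetilde A$ be a polynomial ring over $A$ in variables of positive degree, and let $W\in\widetilde A$ be central of degree $2p$. A \emph{factorization} of $W$ is a finitely generated graded projective $\widetilde A$-module $F=F_0\oplus F_1$ with an odd endomorphism $d$ of degree $p$ such that $d^2=W$.

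By the theorem of Eisenbud \cite{Ei} (see also \cite[Section 3]{Or}), $F\mapsto\mathrm{coker}(d\colon F_1\to F_0)$ is an exact equivalence from the homotopy category of factorizations of $f$ over $A[y]$ to $\mc D$. The usual proof applies here, since an $A$-projective module $M$ has the projective resolution $M[y]\to M[y]$ over $A[y]$, and $A$ has finite global dimension. If $F$ corresponds to $X$, the cohomology of $\END(F)$ in degree $k$ has
\begin{equation}\label{eq-mf}
\text{even part }\Hom(X\langle k\rangle,X),\qquad\text{odd part }\Hom(X\langle k-p\rangle,X[1]).
\end{equation}

Call $F$ \emph{rigid} if $\END(F)$ has no odd cohomology in degree $p$. The possible differentials on the module $F$ form an affine scheme, acted on by the smooth group $\mathrm{Aut}(F)$ of even automorphisms of degree zero. The tangent space at $d$ consists of the odd cocycles of degree $p$, and the coboundaries are tangent to the orbit. So the orbit of a rigid factorization is open.

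The proof below combines Eisenbud's higher homotopies \cite{Ei}, the principle that rigid objects are gradable \cite{KMV}, and Kn\"orrer periodicity \cite{Kn}.

\begin{prop}\label{prop-lift}
Let $X\in\mc D$ be such that $\RHOM(X,X)$ is $\kk$ or $\kk\oplus\kk\{2p-2\}$.
\begin{enumerate}
\item[(i)] If $n\le p$, then $\theta X\cong X$.
\item[(ii)] If $\theta X\cong X$, then $X\cong\pi X'$ for a bounded complex $X'$ of graded $A$-modules on which $x$ acts by zero in the derived category.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(F,d)$ correspond to $X$. It is rigid, by \eqref{eq-mf} and (V3).

(i) The substitutions $y\mapsto y-ax$, $a\in\kk$, fix $f$. They give a family of differentials on $F$ representing the $\theta_aX$. As the orbit of $d$ is open, the subgroup $\{a:\theta_aX\cong X\}$ is cofinite in $\kk$. So it is all of $\kk$.

(ii) Now $X\langle k\rangle\cong X\{k\}$. By \eqref{eq-mf} and (V3), the even cohomology of $\END(F)$ lies in degrees $0$ and $2p-2$, and the odd cohomology lies in degrees $p-2$ and $3p-4$.

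\emph{Step 1: deformation.} Let $u,v$ have degree $2p-2$. We extend $d$ to a factorization $\tilde d$ of
\[
W=f+ux+vy
\]
on $\widetilde F=F[u,v]$. Suppose that $\tilde d^{\,2}\equiv W$ modulo $(u,v)^r$, where $r\ge1$. Since $\tilde d$ commutes with $\tilde d^{\,2}-W$, the coefficients of order $r$ in $\tilde d^{\,2}-W$ are even cocycles in $\END(F)$. Their degree $2p-r(2p-2)$ is $2$ or negative. So they are coboundaries, and we can correct $\tilde d$ in order $r$. The process stops because the degrees of $\END(F)$ are bounded below.

Moreover, $\END(F)$ has no odd cohomology in the degrees $p-r(2p-2)$, $r\ge0$. Filtering by powers of $(u,v)$, we see that $\widetilde F$ is rigid.

\emph{Step 2: a second grading.} Put $v'=v+f/y$, so that $W=ux+v'y$. Give $A[y,u,v']$ a \emph{cohomological} grading, with $A[y]$ in degree $0$ and $u,v'$ in degree $2$. Then $W$ has degree $2$.

Choose homogeneous generators of $\widetilde F$ and place them provisionally in cohomological degree zero. Let $\kappa_t$, $t\in\mathbb G_m$, be the associated scaling of $\widetilde F$. The rule $\delta\mapsto t^{-1}\kappa_t\delta\kappa_t^{-1}$ preserves the equation $\delta^2=W$. So $\mathrm{Aut}(\widetilde F)\rtimes\mathbb G_m$ acts on the differentials. Since the $\mathrm{Aut}(\widetilde F)$-orbit of $\tilde d$ is open, the reduced stabilizer of $\tilde d$ surjects onto $\mathbb G_m$. A maximal torus of the stabilizer then also surjects. Hence the stabilizer contains a one-parameter subgroup lying over $t\mapsto t^r$, for some $r>0$.

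Its weights, divided by $r$, give a $\frac1r\Z$-grading of the module $\widetilde F$ in which $\tilde d$ has degree one. This grading is compatible with $q$-degree and parity. The factorization $\widetilde F$ splits according to the value of degree minus parity modulo $2\Z$. After shifting each summand, we have a cohomological $\Z$-grading which lifts the parity.

\emph{Step 3: removing $y$ and $v'$.} Let $F'=\widetilde F/u\widetilde F$, a cohomologically graded factorization of $v'y$. Differentiating $\tilde d^{\,2}=ux+v'y$ in $u$ and in $y$ shows that $x$ and $v'$ are null-homotopic on $F'$.

Let $K$ be the factorization over $\kk[y,v']$ with basis $k_0,k_1$ and with $dk_1=yk_0$, $dk_0=v'k_1$. Then $\END(K)$ is quasi-isomorphic to $\kk$. Evaluation at $k_1$ is a quasi-isomorphism from $\HOM_{\kk[y,v']}(K,F')$ to a shift of $F'/yF'$. The cohomology of the latter is finitely generated over $\kk[v']$ and killed by $v'$, so it is finite-dimensional. Choose a quasi-isomorphism $X'\to\HOM(K,F')$ from a bounded complex of finitely generated graded projective $A$-modules. Then $x$ acts by zero on $X'$ in the derived category.

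Let $F''$ be the cone of the adjoint map $X'\ot K\to F'$. Then $\HOM(K,F'')$ is acyclic, hence so are $F''/yF''$ and $F''/(y,v')F''$. The last is a bounded complex of projective $A$-modules, so it is contractible. Lifting a contraction gives a null-homotopic automorphism of $F''$, by Nakayama's lemma. Therefore $F'\simeq X'\ot K$.

Finally put $v'=f/y$. Then $F'$ becomes $F$, and $X'\ot K$ becomes the factorization of $\pi X'$. (Here the terms of $X'$ are regraded so that its differential preserves $q$-degrees.)
\end{proof}

\paragraph{Straightening by braids.} In the ungraded category $D^b(A)$, the modules $L_1,\dots,L_{n-1}$ form a chain of $2$-spherical objects. The inverse of $T_i$ is the twist
\[
T_i'Y=\mathrm{Cone}\bigl(\RHom_A(L_i,Y)\ot L_i\to Y\bigr).
\]
The twists along such a chain satisfy the braid relations and define an injective map from $B_n$ to the group of autoequivalences (\cite{KS,ST}; see also \cite[Theorem 3.1]{BT}). We have $T_iL_i\cong L_i[1]$ and $eT_iY\cong eY$. The functor $T_i$ is right $t$-exact and $T_i'$ is left $t$-exact. If $Y$ has cohomology in degrees $[a,b]$, then $T_i'Y$ has cohomology in degrees $[a,b+1]$, and Serre duality gives
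\begin{equation}\label{eq-top}
H^{b+1}(T_i'Y)\cong\Hom(H^bY,L_i)^*\ot L_i.
\end{equation}
The reduction of amplitude in the next proof follows the method of Hara--Wemyss \cite{HW}; see also \cite{BDL}.

\begin{prop}\label{prop-straight}
Let $\Phi\in\DPic$ satisfy $\theta\Phi L_i\cong\Phi L_i$ for $1\le i\le n$. Then there are $\beta\in B_n$ and $\Lambda\in\Sh$ with $\mf T_\beta\Phi L_i\cong L_i\ot\Lambda$ for all $i$.
\end{prop}
\begin{proof}
We may assume that $\kk$ is algebraically closed. Write $\Phi L_i\cong\pi X_i$ as in Proposition \ref{prop-lift}. Counting blocks in \eqref{eq-hom} shows that $\Ext_A^\bullet(X_i,X_j)$ and $\Ext_A^\bullet(L_i,L_j)$ have the same total dimension.

Let $r_i=\dim H^\bullet(eX_i)$. As $x$ kills this cohomology, $\Ext_A^\bullet(X_i,\mf RX_i)$ has dimension $2r_i^2$. Lemma \ref{lem-serre}(ii) and Serre duality give $r_i^2\le\dim\Ext_A^\bullet(X_i,X_i)\le2$. By \eqref{eq-res}, the Euler form takes the value $c_n^2+2\sum_{j<n}(c_j^2-c_jc_{j+1})$ on $\sum c_j[L_j]$. So $r_i\equiv\dim\Ext_A^\bullet(X_i,X_i)$ modulo $2$. Hence $r_n=1$, while for $i<n$ we have $r_i=0$ and $\nu X_i\cong X_i[2]$.

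Shift $X_n$ so that the cohomology of $eX_n$ lies in degree zero. Then shift $X_{n-1},\dots,X_1$ so that each $\Ext^\bullet(X_i,X_{i+1})$ lies in degree one. By duality, so does $\Ext^\bullet(X_{i+1},X_i)$. Thus $Y=\bigoplus X_i$ has no negative self-extensions, and $\Hom(X_i,X_j)=\delta_{ij}\kk$.

Let $Y$ have cohomology in degrees $[a,b]$, where $a\le0\le b$. For $w\in S_n$ let $T_w'$ be the product of the $T_i'$ along a reduced word. Choose $w$ of maximal length such that $Y'=T_w'Y$ still has cohomology in $[a,b]$. We claim that, for $i<n$,
\begin{equation}\label{eq-claim}
\Hom(L_i,H^aY')\ne0\quad\Longrightarrow\quad\Hom(H^bY',L_i)\ne0.
\end{equation}
If $s_iw<w$, then $Y'=T_i'Y''$ with $Y''$ in degrees $\ge a$, and $\Hom(L_i[-a],Y')=\Hom(L_i[1-a],Y'')=0$. If $s_iw>w$, the conclusion follows from maximality and \eqref{eq-top}.

Suppose that $a<0$. A submodule $L_i\subset H^aY'$ with $i<n$ would give a map $Y'\to L_i[-b]\to Y'[a-b]$ which is nonzero on $H^b$. This is impossible. Since also $eH^aY'=0$, we get $H^aY'=0$. So a braid raises $a$. Vector space duality, combined with reversal of arrows, fixes the simple modules and exchanges $T_i$ with $T_i'$. So if $b>0$, a braid lowers $b$ in the same way.

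After applying a braid we may therefore assume that the $X_i$ are modules and that \eqref{eq-claim} holds for $Y$, with $a=b=0$. For $j<n$ choose a simple submodule $L_i\subset X_j$. Then $i<n$, so $L_i$ is a quotient of some $X_k$. The composite $X_k\to X_j$ is nonzero, hence invertible, so $X_j\cong L_i$. Thus $X_1,\dots,X_{n-1}$ are $L_1,\dots,L_{n-1}$ in some order. None of these is a submodule or a quotient of $X_n$, which contains $L_n$ exactly once. So $X_n\cong L_n$. The $\Ext$ groups between neighbours now force $X_i\cong L_i$ for all $i$.

Restoring gradings and applying $\pi$, we get $\mf T_\beta\Phi L_i\cong L_i\ot\Lambda_i$ with $\Lambda_i\in\Sh$. The $\Lambda_i$ coincide because $\RHOM(L_i,L_{i+1})$ is invertible.
\end{proof}

\paragraph{Symmetries fixing the simple modules.} Let $\Theta\subset\DPic$ consist of the $\Phi$ with $\Phi L_i\cong L_i$ for all $i$.

\begin{prop}\label{prop-theta}
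For $n\ge3$ the group $\Theta$ consists of the $\theta_a$. It is $(\kk,+)$ if $n\le p$ and $\Z/p$ if $n>p$. For $n=2$ it is $\kk\rtimes\kk^\times$. In all cases, multiplication $B_n\times\Sh\times\Theta\to\DPic$ is an injective homomorphism.
\end{prop}
\begin{proof}
Represent $\Phi\in\Theta$ by $M\in\mc W(A\ot A^{op})$. Then $M\Lot_AL_i\in\mc W(A)$. Also $L_i\in\mc W(A)$, by \eqref{eq-res} and $2\le2p-3$. By Lemma \ref{lem-window}, $M\Lot_AL_i\cong L_i$ already in $D^b(A_\dif)$. So $M$ is a single bimodule, free as a right module on one generator $\xi$ of degree zero, with $e_i\xi=\xi e_i$. Write $b\xi=\xi\sigma(b)$ and $\dif\xi=\xi z$. Here $\sigma$ is a graded endomorphism of $A$ fixing the $e_i$, and $z\in\bigoplus_i\kk xe_i$.

Bimodules of this form lie in the window and are closed under $\ot_A$. Applying this also to $\Phi^{-1}$, we see that $M$ is invertible as an ordinary bimodule. So $\sigma$ is an automorphism. After multiplying $\xi$ by a unit of $A^0$, it fixes each $(i|i+1)$. By the relations it then multiplies all $(i+1|i)$ by one scalar $t\ne0$. The Leibniz rule reads
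\[
\sigma(\dif b)-\dif\sigma(b)=[z,\sigma(b)].
\]
For $b=x$ this gives $(t-1)x^2=0$. If $n\ge3$, then $t=1$ and $z$ is central, so $z=ax$, and $a$ is subject only to $(a^p-a)x^p=0$. If $n=2$, then $\dif=0$ on $A$, and $t$ and $z=ax$ are arbitrary; the pairs $(t,a)$ compose as affine maps. Distinct pairs give non-isomorphic $p$-DG bimodules, and hence distinct elements of $\DPic$ by Lemma \ref{lem-window}.

Since $I_i\ot_AM\cong I_i\xi=\xi I_i\cong M\ot_AI_i$, the three factors commute. Suppose that $\mf T_\beta L_i\cong L_i\ot\Lambda$ for all $i$. Applying $e$ with $i=n$ gives $\Lambda=\kk$. The complex $T_\beta L_i$ has endomorphism ring $\kk$, so the nilpotent element $x$ acts on it by zero. By \eqref{eq-hom} with $X=P_j$, it is a shift of $L_i$. The cohomological shift is zero for $i=n$, since $eT_\beta L_n\cong eL_n$. It is then zero for all $i$, by considering $\Ext^1$ between neighbours.

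So $T_\beta$ commutes with every twist, and $\beta$ is central by the faithfulness recalled above. If $\beta\ne1$, then $\beta$ or $\beta^{-1}$ is a nonempty positive word, ending in the $i$th generator, say. The corresponding functor sends $L_i$ to a complex in negative degrees, a contradiction.
\end{proof}

\section{The derived Picard group at a prime root of unity}\label{sec-pic}
\paragraph{The braid group as a kernel.} Until the main theorem we assume $n>p$. The hypothesis of Proposition \ref{prop-straight} must now be extracted from the Serre functor.

\begin{lemma}\label{lem-P}
Every $\Phi\in\DPic$ preserves $\mc P$, and $\theta\Phi L_i\cong\Phi L_i$ for $i<n$.
\end{lemma}
\begin{proof}
Put $X=\Phi L_i$. Then $\nu X\cong X[2]\{2\}=X\{2-2p\}$. For $Z\in\mc P$, Lemma \ref{lem-serre}(i) gives
\[
\RHOM(Z,X)\cong\RHOM(\nu^pZ,\nu^pX)\cong\RHOM(Z,X)\{2p(n-p)\}.
\]
So $\RHOM(Z,X)=0$, which shows that $\Phi^{-1}\mc P\subset\mc P$. It also shows that $e\theta_aX=0$ for all $a$, so $\mf RX=0$. By Lemma \ref{lem-serre}(ii), $\nu X\cong\theta_2X[2]\{2\}$. Hence $\theta_2X\cong X$, and $\theta$ is a power of $\theta_2$.
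\end{proof}

\begin{lemma}\label{lem-exc}
If $\RHOM(Q,Q)\cong\kk$ and $\RHOM(P^a,Q)\cong\kk$ for all $a\in\F_p$, then $\theta Q\cong Q$.
\end{lemma}
\begin{proof}
By hypothesis $\mf RQ$ is the cocone of a morphism $J\to\theta_{-1}J\{-2\}$. For degree reasons this morphism is a scalar multiple of $x$. We claim that the scalar is nonzero. Otherwise $e\theta\mf RQ$ has the summand $e\theta J=(\theta_{-1}C)^*$. This has a block of center $-1$, dual to the span of $1$ and $x$. But by Lemma \ref{lem-serre}, $e\theta\mf RQ$ is an extension of $\kk[-1]\{-2n\}$ by $\kk$. The extension splits by (V3), so its centers are $0$ and $p-2n\ne-1$.

The composite $c_Q\colon Q\to\mf RQ\to J\ot eQ\cong J$ is adjoint to the identity of $eQ$, so it is nonzero. All of this applies to $Q'=\theta_2Q$ as well, and there is an isomorphism $\mf RQ\cong\mf RQ'$ over $J$. The composite
\[
Q\to\mf RQ\cong\mf RQ'\to\theta_{-2}\nu Q'[-1]\{-2\}=\nu Q[-1]\{-2\}
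\]
vanishes, since $\RHOM(Q,\nu Q)\cong\kk$ and $\Hom(\kk,\kk[-1]\{-2\})=0$. So there is $\phi\colon Q\to Q'$ with $c_{Q'}\phi=c_Q$. Repeating this $p$ times gives a nonzero endomorphism of $Q$ which factors through $\phi$. Both $Q$ and $Q'$ have endomorphism ring $\kk$, so $\phi$ is an isomorphism.
\end{proof}

\begin{prop}\label{prop-kernel}
If $\Phi P^a\cong P^a$ for all $a\in\F_p$, then $\Phi\in B_n$. Consequently $B_n$ is the kernel of the action of $\DPic$ on isomorphism classes of objects of $\mc P$.
\end{prop}
\begin{proof}
Lemma \ref{lem-exc} applies to $\Phi L_n$. By Lemma \ref{lem-P} and Propositions \ref{prop-straight} and \ref{prop-theta}, $\Phi$ is the product of a braid, some $\Lambda\in\Sh$ and some $\theta_a$. Then $P^a\ot\Lambda\cong P^0$. Applying $\RHOM(-,L_n)$ gives $\Lambda=\kk$, and so $a=0$.
\end{proof}

\paragraph{An extra twist.} In this paragraph and the next we also assume $n\equiv2\pmod p$. Put $N=2n-2$, so that $N>2p$ and $\nu Z\cong Z\{-N\}$ for $Z\in\mc P$.

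Let $r\in\{0,\dots,p-1\}$ be congruent to $a-b$. Then $\RHOM(P^a,P^b)$ is $C$ with $\dif x^k=(k-r)x^{k+1}$. Its first Jordan block is spanned by $1,\dots,x^r$, and the later ones are free except possibly the last. Thus all centers are at least $r$, and
\begin{equation}\label{eq-PP}
\RHOM(P^a,P^b)\cong\begin{cases}\kk\oplus\kk\{N\}&r=0,\\ \widetilde V_1\{1\}&r=1,\\ \widetilde V_1\{N-1\}&r=p-1.\end{cases}
\end{equation}
For other $r$ there are two blocks. The evaluation map $P^a\ot(\kk1\oplus\kk x)\to P^{a-1}$ is onto. Its kernel is generated by $e\ot x-xe\ot1$, on which $\dif$ acts by $(a+1)x$. Hence
\begin{equation}\label{eq-euler}
\mathrm{Cone}\bigl(P^a\ot\RHOM(P^a,P^{a-1})\to P^{a-1}\bigr)\cong P^{a+1}\{2\}[1].
\end{equation}
By Proposition \ref{prop-kernel}, an element of $\DPic$ which fixes $P^0$ and $P^1$ is therefore a braid.

\begin{lemma}\label{lem-rho}
\begin{enumerate}
\item[(i)] For each $a$, the grading shifts of $P^a$ and $P^{a+1}$ generate $\mc P$ as a thick subcategory.
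\item[(ii)] There is $\rho\in\DPic$ which exchanges $P^0$ and $P^1\{2-n\}$. In particular $\rho^2\in B_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq-euler} the subcategory in question contains all $P^b$, and hence all $\mf RZ$. For $Z\in\mc P$, Lemma \ref{lem-serre} gives a map $\theta_{-2}Z\{2p-2n\}\to Z$ with cone $\mf RZ$. A long enough composite of such maps vanishes by (V2). So $Z$ is a summand of the cone of that composite.

(ii) Consider the complexes of $p$-DG bimodules $\mf T_P=(Ae\ot eA\to A)$ and $\mf T_P'=(A\to J\ot eA)$, with $A$ in degree zero. We argue as in \cite{KS}. Since $J\cong Ae\{-N\}$, their product in either order is
\[
Ae\ot eA\longrightarrow A\oplus(Ae\ot C\ot eA)\{-N\}\longrightarrow(Ae\ot eA)\{-N\}.
\]
As an $H$-module, $C=\kk1\oplus C'\oplus\kk x^{n-1}$ with $C'$ free. The $x^{n-1}$-component of the first map is an isomorphism, and so is the restriction of the second map to the component $\kk1$. Cancelling these leaves $A$ and a projective summand coming from $C'$. So $\mf T_P\in\DPic$. By \eqref{eq-PP} and \eqref{eq-euler}, $\mf T_PP^0\cong P^0\{N\}[1]$ and $\mf T_PP^{-1}\cong P^1\{2\}[1]$. Take $\rho=\mf T_P\theta^{-1}[-1]\{-n\}$.
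\end{proof}

\paragraph{Spherical objects in $\mc P$.} Call $X\in\mc P$ \emph{spherical} if $\RHOM(X,X)\cong\kk\oplus\kk\{N\}$. Call it \emph{standard} if moreover $X\cong P^a\ot U$ for some $a$ and $U$; then $U\in\Sh$, by counting blocks. We will make spherical objects standard by shrinking a numerical width, as is done with phases in \cite{BDL}.

Write $m(X,Y)=m(\RHOM(X,Y))$, and put $S_a=P^a\{a\}$ for $a\in\Z$. Then $m(S_a,S_b)\ge0$ for $|a-b|<p$. For $a\in\Z$ and an integer $s$ with $p\le s\le N-p$, consider the pair
\[
E_1=S_a,\quad E_2=S_{a+1}\{-s\},\qquad\text{so that}\qquad m(E_2,E_1)=s,\quad m(E_1,E_2)=N-s.
\]
Both numbers are at least $p$, and one of them exceeds $p$. Put $g(X)=\min_im(E_i,X)$ and $h(X)=\min_im(X,E_i)$. These are finite for $0\ne X\in\mc P$.

\begin{lemma}\label{lem-width}
\begin{enumerate}
\item[(i)] For $X,Y\in\mc P$ one has $m(Y,X)\ge h(Y)+g(X)$. In particular $g(X)+h(X)\le0$ if $X$ is spherical.
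\item[(ii)] Let $X$ be spherical and not standard. If $m(E_i,X)=g(X)$, then $m(X,E_i)\ge h(X)+p$. If $m(X,E_i)=h(X)$, then $m(E_i,X)\ge g(X)+p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g=g(X)$ and $h=h(X)$. Let $U$ be the sum of the blocks of center $g$ in a decomposition of $\RHOM(E_i,X)$, and form the triangle
\[
E_i\ot U\to X\to X'.
\]
By (V1) and (V2), $m(E_i,X')>g$. For $j\ne i$ we have $m(E_j,X')\ge\min\{m(E_j,X),\,g+m(E_j,E_i)-p\}\ge g$.

(i) Perform this operation for both indices, ending with an index $i$ such that $m(E_j,E_i)>p$. This raises $g$. Repeating, we obtain maps $X\to X^{(r)}$ with $g(X^{(r)})\to\infty$, whose cocones are iterated extensions of objects $E_i\ot U$ with $m(U)\ge g$. By Lemma \ref{lem-rho}(i), $m(Y,X^{(r)})\to\infty$. The claim follows from (V2).

(ii) Suppose that $m(E_i,X)=g$ and $m(X,E_i)<h+p$. Then $\RHOM(X,E_i\ot U)$ has a block $V$ of center $c<g+h+p\le p$. By (i), $m(\RHOM(X,X')[-1])\ge g+h+p$. So the map $V\to\RHOM(X,X)$ is nonzero. As $c<N$, it is a nonzero map $\psi\colon V\to\kk$ followed by the unit.

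Thus $X\ot\psi$ factors through $E_i\ot U$, and $X'\ot\psi$ vanishes when precomposed with $X\ot V\to X'\ot V$. So $X'\ot\psi$ factors through a map $E_i\ot U\ot V[1]\to X'$. That map is zero by (V2), because $g+c-p<g$. Hence $D\ot\psi=0$ for $D=\RHOM(X',X')$. But $X'\ne0$ since $X$ is not standard, so $\kk$ is a summand of $D^*\ot D$. Therefore $\psi=0$, a contradiction. The second statement follows by reversing all arrows.
\end{proof}

Put $g_a=m(S_a,X)$ and $h_a=m(X,S_a)$. Let $X$ be spherical and not standard. By Lemma \ref{lem-width}(ii), for each $a$ and $s$ exactly one of the following holds:
\[
\begin{array}{lll}
\text{$a$ is \emph{inward}:}& g_a-g_{a+1}\le s-p, & g(X)=g_a,\quad h(X)=h_{a+1}-s;\\[2pt]
\text{$a$ is \emph{outward}:}& g_a-g_{a+1}\ge s+p, & g(X)=g_{a+1}+s,\quad h(X)=h_a.
\end{array}
\]
The alternative cannot change when $s$ changes by one, so it is independent of $s$. Let $\mu_a(X)\le0$ be the integer $g(X)+h(X)$ for $s=N/2$. Both $\mu_a$ and the alternative depend only on $a$ modulo $p$, and are unchanged by shifts of $X$. Replacing $X$ by $\theta X$ moves the index $a$ to $a+1$. For $a=0$ and $s=N/2$, the functor $\rho$ exchanges $E_1$ and $E_2$. So it preserves $\mu_0$ and reverses the alternative at $0$.

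\begin{lemma}\label{lem-step}
Let $X$ be spherical and not standard, and let $b$ be inward. Then some $a$ is outward, and $\mu_a>\mu_b$ for every outward $a$. If $b-1$ is also inward, then $g_b+h_b\le p$.
\end{lemma}
\begin{proof}
We may take $b=0$. Inward indices satisfy $g_a\le g_{a+1}$, whereas $g_{1-p}=g_1+p$. So some $a\in[1-p,-1]$ is outward. Apply Lemma \ref{lem-width}(i) to the pair $S_0$, $S_1\{-p\}=S_{1-p}$. It gives $g_c\ge g_0$ and $h_c\ge h_1-p$ for $1-p\le c\le0$. Hence every outward $a\in[1-p,-1]$ satisfies
\[
\mu_a=g_{a+1}+h_a+N/2\ge g_0+h_1-p+N/2=\mu_0+N-p.
\]
If $-1$ is inward, then $g_{-1}+h_0-p\le0$ by Lemma \ref{lem-width}(i), and we have seen that $g_0\le g_{-1}$.
\end{proof}

\begin{prop}\label{prop-free}
If $n>p$ and $n\equiv2\pmod p$, then $\DPic/(B_n\times\Sh)=\langle\rho\rangle*\langle\theta\rangle\cong\Z/2*\Z/p$.
\end{prop}
\begin{proof}
\emph{Generation.} Let $\Phi\in\DPic$. Suppose that the orbit of $\Phi P^0$ under $\langle\rho,\theta\rangle$ contains no standard object. Choose $X$ in it with $\mu_0(X)$ maximal. Replacing $X$ by $\rho X$ if necessary, we may assume that $0$ is inward. Lemma \ref{lem-step} gives $a$ with $\mu_0(\theta^{-a}X)>\mu_0(X)$, a contradiction. So, after composing with $\rho^{\pm1}$, $\theta$ and shifts, we may assume $\Phi P^0\cong P^0$.

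The element $\tau=\rho\theta\{2-n\}$ fixes $P^0$ and takes $P^{-1}$ to a shift of $P^1$. Put $Y_k=\tau^k\Phi P^1$ for $k\in\Z$. By \eqref{eq-PP}, each $Y_k$ has $g_0+h_0=N>p$. Suppose that no $Y_k$ is standard. By Lemma \ref{lem-step}, the indices $-1$ and $0$ are never both inward. We have $\mu_0(Y_k)=\mu_{-1}(Y_{k-1})$, with opposite alternatives. Choose $k$ maximizing this number. If $0$ is inward for $Y_k$, then $-1$ is outward for $Y_k$, so $\mu_0(Y_{k+1})=\mu_{-1}(Y_k)$ is larger. Otherwise $-1$ is inward and $0$ is outward for $Y_{k-1}$, so $\mu_0(Y_{k-1})$ is larger. Both are impossible.

So we may assume $\Phi P^1\cong P^a\ot\Lambda$ with $\Lambda\in\Sh$. As $\RHOM(\Phi P^1,P^0)\cong\widetilde V_1\{1\}$ is a single block, $a=\pm1$. Applying $\tau$ once more if needed, we get $a=1$. Then $\widetilde V_1\ot\Lambda\cong\widetilde V_1$. This forces $\Lambda=\kk$, since odd homological shifts of $\widetilde V_1$ have dimension $p-2\ne2$. Now $\Phi$ fixes $P^0$ and $P^1$, so it is a braid.

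\emph{Freeness.} The quotient group acts on the nonzero objects of $\mc P$ up to isomorphism and shift. It satisfies $\rho^2=\theta^p=1$. Put
\[
\Omega_a=\{X:g_a>g_{a+1}+N/2\},\qquad\Omega'=\{X:g_0<g_1+N/2\}.
\]
The sets $\Omega_0\ni P^1$ and $\Omega'\ni P^0$ are disjoint. We have $\rho\Omega'=\Omega_0$ and $\theta^b\Omega_0=\Omega_b$.

If $g_a\ge g_{a+1}+N/2$, then $g_{a+1}$ is finite, and Lemma \ref{lem-width}(i) with $s=p$ gives $g_c\ge g_{a+1}+p$ for $a+1-p\le c\le a$. If this held both for $a=0$ and for some $a=b\in[1-p,-1]$, we would get
\[
g_{b+1}\ge g_1+p=g_{1-p}\ge g_{b+1}+p.
\]
So $\theta^b\Omega_0\subset\Omega'$ whenever $p\nmid b$. Since $p\ge3$, the ping-pong lemma finishes the proof.
\end{proof}

\paragraph{The main theorem.} We now drop the standing assumptions on $n$ and $\lambda$.

\begin{thm}\label{thm-main}
Let $\kk$ be a field of odd characteristic $p$, let $n\ge2$, and let $\lambda\in\F_p$. The bimodules $\mf T_i$ and the shifts generate a normal subgroup of $\DPic(A_n^!,\dif_\lambda)$ isomorphic to $B_n\times\Z\times\Z/2$. The quotient is the group $G$ of \eqref{eq-G}. If $n=2$ or $n\not\equiv2\pmod p$, then
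\[
\DPic(A_n^!,\dif_\lambda)\cong B_n\times\Z\times\Z/2\times G.
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop-lambda} we may take $\lambda=1/2$. By Proposition \ref{prop-theta}, $\DPic$ contains $B_n\times\Sh\times\Theta$. By Proposition \ref{prop-straight}, this subgroup contains every $\Phi$ such that $\theta\Phi L_i\cong\Phi L_i$ for all $i$.

If $n\le p$, every $\Phi$ has this property. This follows from \eqref{eq-simples} and Proposition \ref{prop-lift}(i), applied over the algebraic closure.

Let $n>p$ and $n\not\equiv2\pmod p$. Any $\Phi$ preserves $\mc P$ and commutes with $\nu$. By Lemma \ref{lem-serre}(i) it commutes with $\theta_{2-n}$ on objects of $\mc P$, and hence with $\theta$. By Proposition \ref{prop-kernel}, $\Phi^{-1}\theta\Phi=\mf T_\beta\theta$ for some braid $\beta$. Taking $p$th powers gives $\beta^p=1$. Since $B_n$ is torsion-free, $\beta=1$. Thus $\Phi$ commutes with $\theta$, and again has the required property.

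In the remaining case, normality follows from Proposition \ref{prop-kernel}, and the quotient is given by Proposition \ref{prop-free}.
\end{proof}

\begin{rmk}\label{rmk-two}
The hypothesis that $p$ is odd cannot be dropped. For $p=n=2$ we have $[1]=\{-2\}$. The exceptional objects $P_1$ and $L_2$ generate $\mc D$, with $\RHOM(P_1,L_2)=0$ and $\RHOM(L_2,P_1)\cong\kk^2\{1\}$. So $\mc D$ consists of two copies of the derived category of the Kronecker quiver, exchanged by $\{1\}$. Here $\mathrm{PGL}_2(\kk)$ acts, in place of its Borel subgroup $\kk\rtimes\kk^\times$.
\end{rmk}

\begin{thebibliography}{KMV}
\bibitem[BDL]{BDL} A.~Bapat, A.~Deopurkar and A.~Licata, \emph{Spherical objects and stability conditions on 2-Calabi--Yau quiver categories}, arXiv:2108.09155.
\bibitem[BT]{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. 351 (2011), 1005--1017.
\bibitem[Bu]{Bu} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, AMS, 2021.
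\bibitem[CQS]{CQS} B.~Cooper, Y.~Qi and J.~Sussan, \emph{A braid group action on an $A_\infty$-category for zigzag algebras}, arXiv:2305.02824.
\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.
\bibitem[Ge]{Ge} J.~Geuenich, \emph{Tilting modules for the Auslander algebra of $K[x]/(x^n)$}, arXiv:1803.10707.
\bibitem[HW]{HW} W.~Hara and M.~Wemyss, \emph{Spherical objects in dimensions two and three}, arXiv:2205.11552.
\bibitem[IU]{IU} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, arXiv:math/0409151.
\bibitem[KMV]{KMV} B.~Keller, D.~Murfet and M.~Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011), 591--612.
\bibitem[Kh]{Kh} M.~Khovanov, \emph{Hopfological algebra and categorification at a root of unity: the first steps}, J. Knot Theory Ramifications 25 (2016).
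\bibitem[KS]{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002), 203--271.
\bibitem[Kn]{Kn} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987), 153--164.
\bibitem[Mi]{Mi} Y.~Mizuno, \emph{Derived Picard groups of preprojective algebras of Dynkin type}, arXiv:1709.03383.
\bibitem[Or]{Or} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, arXiv:math/0503632.
\bibitem[Q1]{Q1} Y.~Qi, \emph{Hopfological algebra}, Compos. Math. 150 (2014), 1--45.
\bibitem[Q2]{Q2} Y.~Qi, \emph{A Rickard equivalence for hopfological homotopy categories}, arXiv:2204.14220.
\bibitem[QS]{QS} Y.~Qi and J.~Sussan, \emph{A categorification of the Burau representation at prime roots of unity}, arXiv:1312.7692v1.
\bibitem[QS2]{QS2} Y.~Qi and J.~Sussan, \emph{$p$-DG cyclotomic nilHecke algebras II}, arXiv:1811.04372.
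\bibitem[QSY]{QSY} Y.~Qi, J.~Sussan and Y.~Yonezawa, \emph{A braid group action on a $p$-DG homotopy category}, arXiv:2012.15181.
\bibitem[Sa]{Sa} J.~Sauter, \emph{On the tilting complexes for the Auslander algebra of the truncated polynomial ring}, arXiv:1907.04949.
\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001), 37--108.
\bibitem[Zh]{Zh} J.~J.~Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. 72 (1996), 281--311.
\end{thebibliography}

\end{document}
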